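# The conformal spectrum: bounded gaps and the case of equality in the comparison with the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_k(M,[g])$ be the power $n/2$ of the $k$-th conformal eigenvalue of a closed manifold of dimension $n\ge3$. Colbois and El Soufi proved that $E_k(M,[g])\ge E_k(\mathbb S^n,[g_s])$ and that $E_{k+1}-E_k\ge n^{n/2}\omega_n$. We add to the first inequality a remainder independent of $k$, which makes it strict for all $k\ge 1$ as soon as $E_1$ exceeds a dimensional constant. We complement the second by an upper bound: for large $k$, and for all $k$ on the sphere, the gaps are at most a dimensional constant.

We then show that the rigidity known for the first inequality when $k=1$ fails for higher eigenvalues. In large dimension, equality holds for $k=n+2$ on a nonempty open set of non-round conformal classes.

**Mathematics Subject Classification:** 58J50, 58E11, 35P15.

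**Keywords:** Laplacian, conformal eigenvalue, spectral gap, rigidity, concentration of measure.

## 1. Introduction and statement of results

Let $M$ be a closed connected manifold of dimension $n$. For a metric $g$, denote by $0=\lambda_0(g)<\lambda_1(g)\le\cdots$ its Laplace spectrum, by $V(g)$ its volume, and by $[g]$ the set of all metrics conformal to it. Put
$$\lambda_k^c(M,[g])=\sup_{g'\in[g]}\lambda_k(g')V(g')^{2/n},\qquad E_k(M,[g])=\lambda_k^c(M,[g])^{n/2}.$$
For $k\ge1$, $E_k$ is the supremum of the volumes of the metrics $g'\in[g]$ with $\lambda_k(g')\ge1$. We write $g_s$ for the unit round metric, $\omega_n$ for its volume, and $E_k(\mathbb S^n)$ for $E_k(\mathbb S^n,[g_s])$.

The two main theorems of Colbois and El Soufi [CE] are
$$E_k(M,[g])\ge E_k(\mathbb S^n),\tag{1.1}$$
$$E_{k+1}(M,[g])-E_k(M,[g])\ge n^{n/2}\omega_n.\tag{1.2}$$
Their gluing method gives, more generally, $E_{k+l}(M,[g])\ge E_k(M,[g])+E_l(\mathbb S^n)$. This inequality governs the existence of maximizers, as shown by Petrides [P3] and Vinokurov [V].

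In the other direction, Korevaar [Ko] proved that $E_k\le C([g])\,k$. Hassannezhad [Ha] refined this to $E_k\le C_n(v([g])+k)$, where
$$v([g])=\inf\{V(\bar g):\ \bar g\in[g],\ \mathrm{Ric}_{\bar g}\ge-(n-1)\bar g\}.$$
These estimates control the gaps only on average.

Inequality (1.1) is known to be strict, unless $(M,[g])$ is conformally the round sphere, in the following cases:

- $k=1$, by Petrides [P1, P2];
- $k=2$, by the preceding case, (1.2), and Kim's identity $E_2(\mathbb S^n)=2E_1(\mathbb S^n)$ [Ki];
- $n=2$ and all $k\ge1$, by [P1], (1.2), and the identity $E_k(\mathbb S^2)=8\pi k$ of [KNPP].

Our first result gives a remainder in (1.1) which does not depend on $k$.

**Theorem A.** *For each $n\ge3$ there is a constant $B_n$ such that, for every $(M,[g])$ of dimension $n$ and every $k\ge1$,*
$$E_k(M,[g])\ge E_k(\mathbb S^n)+E_1(M,[g])-B_n.$$

By Colbois and Dodziuk [CD], $E_1$ is unbounded on the conformal classes of any manifold of dimension $n\ge 3$. This gives:

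**Corollary 1.** *Every closed manifold of dimension $n\ge3$ carries a nonempty $C^0$-open set of conformal classes for which (1.1) is strict for all $k\ge1$, with an excess bounded below independently of $k$.*

Theorem A rests on a converse to (1.2), with the same constant $B_n$.

**Theorem B.** *For every $(M,[g])$ of dimension $n\ge3$ and every $k\ge0$,*
$$E_{k+1}(M,[g])\le\max\{E_k(M,[g])+B_n,\ B_n\,v([g])\}.$$

By induction, this implies the bounds of Korevaar and Hassannezhad for $n\ge 3$. Since $E_{k+1}>k$ by (1.2), it also gives:

**Corollary 2.** *For all $k\ge B_n v([g])$,*
$$n^{n/2}\omega_n\le E_{k+1}(M,[g])-E_k(M,[g])\le B_n.$$
*This holds for all $k\ge0$ if $[g]$ contains a metric of nonnegative Ricci curvature.*

Some restriction on $k$ is necessary, because the first gap is $E_1$.

In view of Theorem A and of the three cases above, one expects (1.1) to be strict for every $k\ge1$ and every non-round class. Our last theorem shows that this is false. Hence no version of Theorem A can have a positive remainder on all non-round classes.

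**Theorem C.** *There is $n_0$ such that, for each $n\ge n_0$, there is a $C^3$-open set $\mathcal U$ of smooth symmetric 2-tensors on $\mathbb S^n$ with the following properties.*

*(i) For every $h\in\mathcal U$,*
$$\lambda^c_{n+2}(\mathbb S^n,[g_s+h])=\lambda^c_{n+2}(\mathbb S^n,[g_s])=2(n+1)\,\omega_n^{2/n}.$$
*No metric of $[g_s+h]$ attains this value, whereas $g_s$ does. In particular, $[g_s+h]$ is not conformally diffeomorphic to $[g_s]$.*

*(ii) For all $h$ in a $C^3$-open and $C^\infty$-dense set, $sh\in\mathcal U$ for every sufficiently small $s\neq0$.*

**Corollary 3.** *Let $n\ge n_0$ be odd and let $\theta$ be the standard contact form of $\mathbb S^n$. For small $s\ne0$, the class of the Berger metric $g_s+s\,\theta\otimes\theta$ gives equality in (1.1) for $k=n+2$.*

The closest phenomenon we know of concerns a different operator. Premoselli and Vétois [PV] proved that the second eigenvalue of the conformal Laplacian has no minimizer near the round class when $3\le n\le10$.

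We do not compute $n_0$ or the best constant $B_n$. We also leave open whether rigidity holds for all $k$ in low dimensions such as $n=3$.

## 2. Preliminary results

The idea for Theorems A and B is that a Dirichlet problem on a domain of $M$ gives a lower bound for $E_k$. One can therefore remove an eigenvalue by removing a ball.

For Theorem C, we show that in large dimension a metric with large $\lambda_{n+2}$ must be almost round. We then test with quadratic eigenmaps. These form a family parametrized by algebraic Weyl tensors, and a generic change of conformal class lowers the energy of some member of the family to first order.

The *index* of a quadratic form is the maximal dimension of a subspace on which it is negative definite. For a metric $g$, set $q_g(u)=\int_M(|du|^2-u^2)\,dv_g$. Then $\lambda_k(g)\ge1$ if and only if $q_g$ has index at most $k$.

The first lemma combines the ground state substitution with the classical solution of the negative case of the Yamabe problem. It is related to the two-weight description of $\lambda_k^c$ in [P3, V].

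**Lemma 2.1.** *Let $n\ge3$ and let $\Omega\subset M$ be open. Suppose that $q_g$ has index at most $k$ on Lipschitz functions with compact support in $\Omega$. Then every such function $\chi$ with $0\le\chi\le1$ satisfies*
$$E_k(M,[g])\ge V_g(\{\chi=1\})-\frac n2\int_M|d\chi|^2dv_g.\tag{2.1}$$

*Proof.* Fix $a\in(0,1)$. Choose a smooth $U\ge0$ which vanishes on the support of $\chi$ and is positive outside a compact set $K\subset\Omega$. For large $s$, the form
$$q'(u)=\int_M\big(|du|^2-(a-sU)u^2\big)dv_g$$
has index at most $k$ on $H^1(M)$. Otherwise, letting $s\to\infty$ and using Rellich's theorem, we would find a $(k+1)$-dimensional space of functions supported in $K$ on which $q_g(u)\le(a-1)\int u^2$. By approximation, this contradicts the hypothesis.

The functional
$$I(\phi)=\frac n2q'(\phi)+\frac{n-2}2\int_M|\phi|^{\frac{2n}{n-2}}dv_g$$
is coercive and weakly lower semicontinuous on $H^1(M)$. Suppose that $\min I<0$. Taking the absolute value and truncating at a large constant, we get a bounded nonnegative minimizer $\phi$. It is a smooth positive solution of
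$$\Delta_g\phi-(a-sU)\phi+\phi^{\frac{n+2}{n-2}}=0.$$
Put $g'=\phi^{4/(n-2)}g$. Integration by parts gives $q'(\phi u)=q_{g'}(u)$ and $I(\phi)=-V(g')$. Hence $\lambda_k(g')\ge1$, and $-\min I=V(g')\le E_k$.

The inequality $-\min I\le E_k$ is trivial if $\min I=0$. Thus $-I(\chi)\le E_k$ in all cases. Let $a\to1$, and note that $\frac n2z^2-\frac{n-2}2z^{2n/(n-2)}$ is nonnegative on $[0,1]$ and equals $1$ at $z=1$. ∎

We recall the gluing inequality of [CE, V] with a short proof.

**Lemma 2.2.** *For $n\ge3$, $E_{k+l}(M,[g])\ge E_k(M,[g])+E_l(\mathbb S^n)$.*

*Proof.* We may assume $l\ge1$. Take $g_1\in[g]$ and $g_2\in[g_s]$ with $\lambda_k(g_1)\ge1$ and $\lambda_l(g_2)>1$, omitting $g_1$ if $k=0$. Points have zero capacity. So there are functions $\chi_i$, each vanishing near a point, for which the right side of (2.1) is arbitrarily close to $V(g_i)$.

A neighborhood of the support of $\chi_2$ is conformally a Euclidean ball. It can be mapped, with arbitrarily small conformal distortion, onto a small ball of $M$ away from the support of $\chi_1$. Choose a metric in $[g]$ equal to $g_1$ near that support and almost isometric to $g_2$ on the ball. Then apply Lemma 2.1 to $\chi_1+\chi_2$. ∎

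**Notation on the sphere.** In the rest of this section $n$ is large, and
$$N=n+1,\qquad\lambda=2N=\lambda_{n+2}(g_s),\qquad t=n^{-0.49}.$$
The constants $c,C>0$ are absolute, while $c_n,C_n>0$ depend on $n$ only. The symbol $o(\cdot)$ refers to $n\to\infty$, uniformly in all other data. Tensors carry the Hilbert–Schmidt norm, $\nabla$ is the round gradient, and $\sigma$ is the uniform probability measure on $\mathbb S^n\subset\mathbb R^N$.

To a positive continuous function $\rho$ with $\int\rho\,d\sigma=1$ we attach
$$\mu=\rho\sigma,\qquad\nu=\rho^{1-2/n}\sigma,\qquad D=1-\nu(\mathbb S^n)=\int\psi(\rho)\,d\sigma,$$
where $\psi(r)=(1-\frac2n)r+\frac2n-r^{1-2/n}\ge0$. Thus $D\ge0$, with equality only for $\rho\equiv1$.

We call $\mu$ *centered* if $\int x\,d\mu=0$. By Hersch's lemma [He], some Möbius image of $\mu$ is centered. For centered $\mu$, put
$$\Sigma=\int x\otimes x\,d\mu,\qquad\Sigma_0=\Sigma-\tfrac1NI,\qquad T=\int x\otimes x\otimes x\,d\mu.$$
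The tensors $\Sigma_0$ and $T$ are trace-free. Let $b$ be the number of eigenvalues of $\Sigma$ below $\frac3{4N}$, and let $G_1\subset\mathbb R^N$ be the sum of the other eigenspaces.

Let $\mathcal Q$ be the space of trace-free symmetric $N\times N$ matrices, and $u_Q(x)=\langle Qx,x\rangle$. If $(u_\alpha)$ comes from an orthonormal basis of $\mathcal Q$, then $\sum u_\alpha(x)u_\alpha(y)=\langle x,y\rangle^2-1/N$. Therefore
$$\sum u_\alpha^2=n/N,\qquad\sum du_\alpha\otimes du_\alpha=2g_s.\tag{2.2}$$

Finally, let $R$ be a trace-free symmetric tensor of order $m\in\{2,3\}$ and norm one, and let $P(x)=R(x,\dots,x)$. Then $|P|\le1$ and $\int P\,d\sigma=0$. Gaussian hypercontractivity [Ne] bounds the Gaussian $L^r$ norm of $P$ by $(r-1)^{m/2}\sqrt{m!}$. In polar coordinates this gives
$$\|P\|_{L^r(\sigma)}\le C(r/n)^{m/2}\qquad(r\ge2).\tag{2.3}$$

**Lemma 2.3.** *Let $\mu$ be centered.*

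*(i) If $y$ is measurable and $|y|\le\frac14$, then $\int y(\rho-1)\,d\sigma\le D+2n\int y^2e^{2n|y|}d\sigma$.*

*(ii) Writing $\|\cdot\|$ for total variation, we have $|\Sigma_0|+\|\mu-\nu\|\le C(\sqrt{D/n}+D)$ and $|T|\le C(\sqrt D/n+D)$.*

*(iii) $b\le CnD$.*

*Proof.* (i) The concave function $r\mapsto y(r-1)-\psi(r)$ is maximal at $r_y=(1-\frac{ny}{n-2})^{-n/2}$, and $|\log r_y|\le2n|y|$. Its maximum is therefore at most $y(r_y-1)\le2ny^2e^{2n|y|}$.

(ii) Let $P$ be as in (2.3). Since $|P|\le|P|^{2/m}$, expanding the exponential gives $\int e^{cn|P|}d\sigma\le C$. Apply (i) to $y=sP$, with $|s|$ below a small absolute constant $c'$. By the Cauchy–Schwarz inequality and (2.3),
$$s\int P\,d\mu\le D+Cs^2n^{1-m}.$$
The choice $|s|=\min(c',\sqrt{Dn^{m-1}})$ gives the bounds on $\Sigma_0$ and $T$.

Next, $\int|\rho-1|d\sigma\le C\sqrt{nD}$. This is trivial if $D>1/n$, and otherwise follows from (i) with $y=\sqrt{D/n}\,\mathrm{sign}(\rho-1)$. The bound on $\|\mu-\nu\|$ follows, since $\rho-\rho^{1-2/n}=\psi(\rho)+\frac2n(\rho-1)$.

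(iii) The function $F=\langle\Sigma^{-1}x,x\rangle$ satisfies $\int F\,d\mu=N$ and $\int F^{-N/2}d\sigma=\sqrt{\det\Sigma}$. By Hölder's inequality,
$$1-D\le N^{1-2/n}\Big(\int F^{-(n-2)/2}d\sigma\Big)^{2/n}\le\det(N\Sigma)^{\frac{n-2}{nN}}.$$
The eigenvalues $s_i$ of $N\Sigma$ have sum $N$. Hence $\log\det(N\Sigma)=\sum(\log s_i-s_i+1)\le-cb$. Since $b\le N$, we get $D\ge cb/N$. ∎

We call $\mu$ *concentrated* if $\mu(|F-m|>t)\le n^{-10}$ whenever $F$ is 1-Lipschitz for the Euclidean distance and $m$ is a median of $F$.

**Lemma 2.4.** *Let $\mu$ be centered and concentrated.*

*(i) $|\Sigma_0|^2\le Ct^2$, and $\mathrm{Var}_\mu(u_Q)\le Ct^4|Q|^2$ for $Q\in\mathcal Q$.*

*(ii) For an absolute constant $\eta>0$, there is a normed space of polynomials, of dimension greater than $(N+1)/2$, whose unit vectors satisfy $|u|\le2$, $|\nabla u|\le2$ and*
$$\int|\nabla u|^2d\nu-(1-\eta)\lambda\int u^2d\mu\le-n^{-2}.\tag{2.4}$$

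*Proof.* (i) Every 1-Lipschitz function has variance at most $t^2+4n^{-10}$. Hence $\Sigma\le Ct^2I$, and $|\Sigma_0|^2\le\operatorname{tr}\Sigma^2\le Ct^2$.

Let $|Q|=1$. The function $|Qx|$ is 1-Lipschitz and $\int|Qx|^2d\mu\le Ct^2$. So $|Qx|\le Ct$ outside a set of measure at most $n^{-10}$. On the set where this holds, $u_Q$ is $Ct$-Lipschitz, because $u_Q(x)-u_Q(y)=\langle Q(x+y),x-y\rangle$. Extend this restriction to the sphere with the same Lipschitz constant. Concentration then shows that $u_Q$ is within $Ct^2$ of a constant outside a set of measure $2n^{-10}$.

(ii) If $b\le N/4$, take the functions $\langle\xi,x\rangle$, $\xi\in G_1$, with norm $|\xi|$. For $\eta\le1/6$ and $|\xi|=1$, the left side of (2.4) is at most $1-\frac32(1-\eta)\le-\frac14$.

If $b>N/4$, then $D\ge c_1$ for an absolute $c_1>0$, by Lemma 2.3. Evaluating the left side of (2.4) on $u_Q-\int u_Q\,d\mu$ defines a quadratic form on $\mathcal Q$. By (2.2), if $\eta\le c_1/2$, its trace is
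$$2n(1-D)-(1-\eta)(2n-\lambda|\Sigma_0|^2)\le-c_1n/2.$$
By (i), its eigenvalues are at least $-Cnt^4$. Since $\dim\mathcal Q\le n^2$, at least $ct^{-4}>N$ of them are at most $-n^{-2}$. Take the corresponding subspace, with norm $|Q|$. ∎

The next lemma derives concentration from a lower bound on a higher eigenvalue. Its starting point, that many separated sets produce many small eigenvalues, is that of Chung, Grigor'yan and Yau [CGY].

**Lemma 2.5.** *Let $\rho$ be smooth and $g=\rho^{2/n}g_s$. If $\lambda_{n+2}(g)\ge(1-\eta/2)\lambda$, then $\mu$ is concentrated.*

*Proof.* The form $q(u)=\int(|du|_g^2-(1-\eta/2)\lambda u^2)\,d\mu$ has index at most $N+1$. Put
$$\beta=n^{0.495},\qquad\kappa=e^{-\beta t/2},\qquad j_0=1+\lceil\log_2(N+2)\rceil.$$
Say that a Lipschitz function $f\ge0$ has *depth* at most $j$ if
$$\int|df|_g^n\,d\mu=\int|\nabla f|^nd\sigma\le(j\beta)^n\quad\text{and}\quad Z_f:=\int e^{-2f}d\mu\ge n^{-11j}.$$
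Let $\mu_f,\nu_f$ be the measures attached to the density $e^{-2f}\rho/Z_f$, and let $\phi_f=(e^{-f}-\kappa)_+$.

Suppose that $f$ has depth at most $j_0$, and that $|u|\le2$ and $|\nabla u|\le2$. Then
$$\int e^{-2f}|du|_g^2d\mu\le Z_f^{1-2/n}\int|\nabla u|^2d\nu_f,\qquad\int\phi_f^2u^2d\mu\ge Z_f\int u^2d\mu_f-8\kappa.$$
Separating the set where $|df|_g>2j_0\beta$, we also get
$$\int e^{-2f}u^2|df|_g^2d\mu\le C(j_0\beta)^2\Big(Z_f\int u^2d\mu_f+2^{-n}\Big).$$
Now $Z_f\ge e^{-C\log^2n}$, $(j_0\beta)^2=o(n)$ and $\kappa=\exp(-n^{0.005}/2)$. Since
$$|d(\phi_fu)|_g^2\le e^{-2f}\big((1+\eta/8)|du|_g^2+Cu^2|df|_g^2\big),$$
it follows that
$$\frac{q(\phi_fu)}{Z_f}\le\Big(1+\frac\eta4\Big)\Big(\int|\nabla u|^2d\nu_f-(1-\eta)\lambda\int u^2d\mu_f\Big)+o(n^{-2}).\tag{2.5}$$
In particular $q(\phi_f)<0$. The hypotheses on $g$ and $f$ are unchanged if both are pulled back by a Möbius transformation.

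Say that $f$ *splits* if some Möbius image of $\mu_f$ is not concentrated. If $f$ has depth at most $j_0$ and does not split, center $\mu_f$ by a Möbius transformation. Lemma 2.4(ii) and (2.5) then give a space of multiples of $\phi_f$, of dimension greater than $(N+1)/2$, on which $q$ is negative definite.

If $f$ has depth at most $j$ and splits, there are a Lipschitz function $F$ and a number $m$ with
$$\int|\nabla F|^nd\sigma\le1,\qquad\mu_f(F\le m)\ge\tfrac12,\qquad\mu_f(F>m+t)\ge\tfrac12n^{-10}.$$
Call $f+\beta(F-m)_+$ and $f+\beta(m+t-F)_+$ the *children* of $f$. They have depth at most $j+1$, they dominate $f$, and their sum is at least $\beta t$. Thus, if $f'$ and $f''$ lie on different branches of the resulting tree, then $\phi_{f'}\phi_{f''}=0$. Multiples of $\phi_{f'}$ and of $\phi_{f''}$ are then $q$-orthogonal.

Suppose that $f=0$ splits. The subtree of each of its two children contains a function of depth at most $j_0$ which does not split. Otherwise that subtree would supply $2^{j_0-1}\ge N+2$ mutually $q$-orthogonal functions $\phi_f$ with $q(\phi_f)<0$. The two non-splitting functions give orthogonal negative spaces of total dimension greater than $N+1$, a contradiction. Hence $f=0$ does not split. ∎

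For a Euclidean space $E$, let $\mathcal W(E)$ be the space of algebraic Weyl tensors, that is, of trace-free algebraic curvature tensors. For $W\in\mathcal W(\mathbb R^N)$, define a trace-free tensor on $\mathbb S^n$ by $S_W=W(x,\cdot,x,\cdot)$. Define also a symmetric operator $\hat W$ on $\mathcal Q$ by
$$\langle\hat WQ,Q'\rangle=\sum W_{aibj}Q_{ab}Q'_{ij}.$$
Its operator norm is at most $|W|$, and $\sum\hat W_{\alpha\beta}u_\alpha(x)u_\beta(y)=W(x,y,x,y)$. Evaluating and differentiating on the diagonal, we find
$$\sum\hat W_{\alpha\beta}u_\alpha u_\beta=0,\qquad\sum\hat W_{\alpha\beta}\,du_\alpha\otimes du_\beta=-2S_W.\tag{2.6}$$
For small $W$, the operators $I+\hat W$ describe quadratic eigenmaps in the manner of do Carmo and Wallach [DW]. We average test functions over these maps, in the spirit of Kröger's method [Kr].

**Lemma 2.6.** *For large $n$ there is $\delta_n>0$ with the following property. Let $g$ be a metric on $\mathbb S^n$ with volume measure $\omega_n\mu$, where $\mu=\rho\sigma$ is a centered probability measure. Write*
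$$|du|_g^2=\rho^{-2/n}\langle(I+H)\nabla u,\nabla u\rangle,\qquad\det(I+H)=1,$$
*with $H$ symmetric. If $|H|\le\delta_n$ and $\lambda_{n+2}(g)\ge\lambda$, then for every $W\in\mathcal W(\mathbb R^N)$ with $|W|\le\frac12$,*
$$nD+2\int\langle H,S_W\rangle\,d\sigma\le C_n\int|H|^2d\sigma.$$

*Proof.* We have $\lambda_{n+2}(\rho^{2/n}g_s)\ge\lambda/(1+\delta_n)$, so $\mu$ is concentrated by Lemma 2.5. The form
$$q(u)=\int\langle(I+H)\nabla u,\nabla u\rangle\,d\nu-\lambda\int u^2d\mu$$
has index at most $N+1$. We also view it as a form on $\mathcal Q$, through $Q\mapsto u_Q$. Put $\mathcal C=I+\hat W$, so that $\frac12\le\mathcal C\le\frac32$. By (2.2) and (2.6),
$$\operatorname{tr}(\mathcal Cq)=-2nD+2\int\big(\operatorname{tr}H-\langle H,S_W\rangle\big)d\nu.\tag{2.7}$$

Let $G$ be a space of affine functions, containing the constants, on which $q$ is negative definite. The quadratic form $\tilde q(Q)=\max_{v\in G}q(u_Q+v)$ has index at most $N+1-\dim G$. By Lemma 2.4, it satisfies $\tilde q(Q)\ge-\lambda\mathrm{Var}_\mu(u_Q)\ge-Cnt^4|Q|^2$. Hence
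$$\operatorname{tr}(\mathcal C\tilde q)\ge-C(N+1-\dim G)\,nt^4.\tag{2.8}$$

*Step 1: a first bound on $D$.* Take $G=\mathbb R$ and $W=0$. Then $\tilde q(Q)=q(u_Q)+\lambda\langle Q,\Sigma_0\rangle^2$. For small $\delta_n$, (2.7), (2.8) and Lemma 2.4(i) give
$$D\le Cnt^4=Cn^{-0.96}.$$
Lemma 2.3(ii) now yields
$$|\Sigma_0|\le Cn^{-0.96},\qquad|\Sigma_0|^2+\|\mu-\nu\|^2=o(D).\tag{2.9}$$

*Step 2: the third moment.* Let $P$ be a cubic as in (2.3). Write $P=\sum x_iu_{Q_i}$, with $Q_i\in\mathcal Q$ and $\sum|Q_i|^2=1$. Then
$$\int P^2d\mu\le\sum_i\int u_{Q_i}^2d\mu\le Ct^4+|\Sigma_0|^2\le Cn^{-1.92}.$$
Put $L=n^{1/4}$. Where $\rho>e^L$ we have $\psi(\rho)\ge L\rho/n$. Thus $\mu(\rho>e^L)\le nD/L\le Cn^{-0.21}$, and
$$\int_{\rho>e^L}|P|\,d\mu\le Cn^{-1.065}.$$
On the complement, Hölder's inequality and (2.3) give
$$\int_{\rho\le e^L}|P|\,d\mu\le e\|P\|_{L^L(\sigma)}\le Cn^{-9/8}.$$
So $|T|=o(1/n)$. Multiplying the bound for $|T|$ in Lemma 2.3(ii) by $|T|$ and using Young's inequality, we obtain
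$$|T|^2\le C(D/n^2+|T|D)=o(D/n).\tag{2.10}$$

*Step 3: conclusion.* Let $G$ be spanned by the constants and the functions $\langle\xi,x\rangle$, $\xi\in G_1$. These two subspaces are $q$-orthogonal, since $\mu$ is centered. For $\xi\in G_1$ we have $q(\langle\xi,x\rangle)\le-\frac14|\xi|^2$. Therefore
$$0\le\tilde q(Q)-q(u_Q)\le\lambda\langle Q,\Sigma_0\rangle^2+4\sum_iq(u_Q,x_i)^2.$$
From $\langle\nabla u_Q,\nabla x_i\rangle=2(Qx)_i-2u_Qx_i$ and the centering, we get
$$q(u_Q,x_i)=\int\langle\nabla u_Q,\nabla x_i\rangle\,d(\nu-\mu)-(\lambda+2)\int u_Qx_i\,d\mu+\int\langle H\nabla u_Q,\nabla x_i\rangle\,d\nu.$$
Pointwise, $\sum_{\alpha,i}\langle\nabla u_\alpha,\nabla x_i\rangle^2=2n$. Hence, by (2.9) and (2.10),
$$\operatorname{tr}(\mathcal C(\tilde q-q))\le C\big(n|\Sigma_0|^2+n\|\mu-\nu\|^2+n^2|T|^2\big)+C_n\int|H|^2d\nu\le o(nD)+C_n\int|H|^2d\nu.$$
Here $N+1-\dim G=b\le CnD$, so the right side of (2.8) is $-o(nD)$. Also $|\operatorname{tr}H|\le C_n|H|^2$, because $\det(I+H)=1$. With (2.7), this gives
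$$\tfrac32nD+2\int\langle H,S_W\rangle\,d\nu\le C_n\int|H|^2d\nu.$$

Replacing $\nu$ by $\sigma$ costs at most $C_n\int|H|\,|\rho-1|\,d\sigma$. For small $\delta_n$, Lemma 2.3(i) with $y=C_n|H|\,\mathrm{sign}(\rho-1)$ bounds this by $D+C_n'\int|H|^2d\sigma$. ∎

## 3. Proof of the theorems

**Proof of Theorem A.** We use Theorem B, which is proved independently below. Since $v([g_s])=0$, it gives $E_{k-1}(\mathbb S^n)\ge E_k(\mathbb S^n)-B_n$. By Lemma 2.2,
$$E_k(M,[g])\ge E_1(M,[g])+E_{k-1}(\mathbb S^n)\ge E_k(\mathbb S^n)+E_1(M,[g])-B_n.\qquad∎$$

**Proof of Theorem B.** Fix $\bar g\in[g]$ with $\mathrm{Ric}_{\bar g}\ge-(n-1)\bar g$. Balls and their volumes $|\cdot|$ refer to $\bar g$. Let $g$ be any metric of the class with $\lambda_{k+1}(g)\ge1$, and let $\mu$ now denote its volume measure.

We select a ball of critical mass, as in the covering arguments of [Ko, GNY]. The function
$$\Theta(r)=\max_{x\in M}\frac{r^n\mu(B(x,r))}{|B(x,r)|}$$
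is continuous and tends to $0$ as $r\to0$. Let $K$ be a large dimensional constant, chosen below.

Suppose first that $\Theta(1)\le K$. Cover $M$ by unit balls whose concentric balls of radius $1/2$ are disjoint. The Bishop–Gromov inequality gives $V(g)\le C_nKV(\bar g)$.

Otherwise $\Theta(r)=K$ for some $r<1$, with the maximum attained at some point $x$. By Bishop's inequality,
$$m:=\mu(B(x,r))=Kr^{-n}|B(x,r)|\le C_nK.$$
The ball $B(x,4r)$ is covered by $C_n$ balls of radius $r$, each of $\bar g$-volume at most $C_n|B(x,r)|$. Since $\Theta(r)=K$, we get $\mu(B(x,4r))\le C_nm$.

With $\varrho=\operatorname{dist}_{\bar g}(x,\cdot)/r$, put
$$\varphi=\min\{1,(2-\varrho)_+\},\qquad\chi=\min\{1,(\varrho-3)_+\}.$$
Let $f$ be either of these functions. Hölder's inequality and the conformal invariance of $\int|df|^n$ give
$$\int|df|_g^2\,d\mu\le\big(r^{-n}|B(x,4r)|\big)^{2/n}(C_nm)^{1-2/n}\le C_nK^{-2/n}m.$$
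Fix $K$ so that the right side is less than $m$. Then $q_g(\varphi)<0$.

The index of $q_g$ on $M$ is at most $k+1$, so its index on functions supported in $\{\varrho>2\}$ is at most $k$. Lemma 2.1 gives
$$E_k(M,[g])\ge V(g)-C_nm-\tfrac n2m.$$

In both cases $V(g)\le\max\{E_k+B_n,\ B_nV(\bar g)\}$ for a suitable $B_n$. Take the supremum over $g$ and then the infimum over $\bar g$. ∎

**Construction.** We now define the set $\mathcal U$. For $p\in\mathbb S^n$, use the stereographic coordinate $y\in p^\perp$ given by
$$x=\frac{2y+(1-|y|^2)p}{1+|y|^2}.$$
For a symmetric 2-tensor $h$, let $h(y)$ be the matrix of the endomorphism $g_s^{-1}h$ in this chart. Thus $g_s+h$ is conformal to $I+h(y)$. We have $d\sigma=c_n(1+|y|^2)^{-n}dy$ and, for $W\in\mathcal W(p^\perp)\subset\mathcal W(\mathbb R^N)$,
$$S_W(y)=4(1+|y|^2)^{-2}\,W(y,\cdot,y,\cdot).\tag{3.1}$$

For $0<\varepsilon\le1$, define $\mathcal R_h(p,\varepsilon)\in\mathcal W(p^\perp)$ by
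$$\langle\mathcal R_h(p,\varepsilon),W\rangle=\frac1{\varepsilon^2}\int_{p^\perp}\frac{\langle h(\varepsilon y),W(y,\cdot,y,\cdot)\rangle}{(1+|y|^2)^{n+2}}\,dy.$$
The matrix field $(1+|y|^2)^{-n-2}W(y,\cdot,y,\cdot)$ is trace-free and divergence-free. Hence $\mathcal R_h(p,\varepsilon)$ vanishes if $h(y)$ is a scalar matrix. It also vanishes if $h(y)=\partial X+\partial X^T$ for a compactly supported vector field $X$.

The constant and linear Taylor terms of $h(y)$ at $0$ do not contribute to the integral, by the trace condition and by parity. The remainder is at most $C_n\|h\|_{C^2}|y|^2$. Therefore
$$|\mathcal R_h(p,\varepsilon)|\le C_n\|h\|_{C^2}.\tag{3.2}$$
By dominated convergence, $\mathcal R_h$ extends continuously to $\mathbb S^n\times[0,1]$. Its value at $\varepsilon=0$ is linear in the Hessian of $h(y)$ at $0$, and so is smooth in $p$. Set
$$w(h)=\min_{\mathbb S^n\times[0,1]}|\mathcal R_h|,\qquad\mathcal U=\{h:\ w(h)>K_n\|h\|_{C^3}^2\},$$
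where $K_n$ is a large constant. By (3.2), the set $\mathcal U$ is open, and its elements satisfy $\|h\|_{C^3}\le C_n/K_n$.

**Proof of Theorem C.** Let $\tau=\|h\|_{C^3}$ be small in terms of $n$. Suppose that some $g\in[g_s+h]$ has volume $\omega_n$ and $\lambda_{n+2}(g)\ge\lambda$. We show that $w(h)\le C_n\tau^2$.

*Choice of coordinates.* In the chart centered at $p$, let $A=(I+h(0))^{-1/2}$, and let $\Gamma$ denote the Christoffel symbols of $I+h(y)$ at $0$. The map
$$y\mapsto y+X_p(y):=Ay-\tfrac12\Gamma(Ay,Ay)$$
pulls $I+h$ back to $I+O(|y|^2)$. The coefficients of $X_p$ are bounded by $C_n\tau$ and depend continuously on $p$.

Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$X=\zeta(2\varepsilon)\,\zeta(|y|)\,X_p,\qquad\Psi(y)=y+X(y),\qquad\Xi_{p,\varepsilon}(y)=\Psi(\varepsilon y).$$
These define diffeomorphisms of $\mathbb S^n$, and $\Xi_{p,1}$ is the identity.

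The metric $\Psi^*g$ is conformal to $I+h'$, where
$$h'=h+\partial X+\partial X^T+h'',\qquad\|h''\|_{C^2}\le C_n\tau^2,$$
and $h''$ is supported in $|y|\le2$. By the Construction,
$$|\mathcal R_{h'}(p,\varepsilon)-\mathcal R_h(p,\varepsilon)|\le C_n\tau^2.\tag{3.3}$$
Moreover $|h'|\le C_n\tau$, and $|h'(y)|\le C_n\tau|y|^2$ when $\varepsilon\le\frac12$. Since $n>4$, it follows that for every $\varepsilon\in(0,1]$,
$$\int|h'(\varepsilon y)|^2d\sigma\le C_n\tau^2\varepsilon^4.\tag{3.4}$$

*Centering.* The vector $\omega_n^{-1}\int\Xi_{p,\varepsilon}^{-1}(x)\,dv_g(x)\in\mathbb R^N$ is continuous in $(p,\varepsilon)$. It is independent of $p$ at $\varepsilon=1$, and it tends uniformly to $-p$ as $\varepsilon\to0$. The antipodal map is not homotopic to a constant, so this vector vanishes at some $(p,\varepsilon)$.

The volume measure of $\Xi_{p,\varepsilon}^*g$ is then centered, and Lemma 2.6 applies to this metric. The corresponding field $H$ is
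$$H(y)=\big(\det(I+h')^{1/n}(I+h')^{-1}-I\big)(\varepsilon y).$$
This equals $-h'(\varepsilon y)$, up to a scalar matrix and an error at most $C_n|h'(\varepsilon y)|^2$.

In Lemma 2.6, choose $W\in\mathcal W(p^\perp)$ of norm $\frac12$ with $\langle\mathcal R_{h'}(p,\varepsilon),W\rangle=-\frac12|\mathcal R_{h'}(p,\varepsilon)|$. By (3.1) and (3.4),
$$nD+c_n\varepsilon^2|\mathcal R_{h'}(p,\varepsilon)|\le C_n\tau^2\varepsilon^4.\tag{3.5}$$
With (3.3), this gives $w(h)\le C_n\tau^2$.

*Proof of (i).* For $h=0$, (3.5) gives $D=0$, so $g$ is round. Hence $\lambda^c_{n+2}(\mathbb S^n,[g_s])=\lambda\,\omega_n^{2/n}$.

For $h\in\mathcal U$ and $K_n$ large enough, no such metric $g$ exists. Thus every $g\in[g_s+h]$ satisfies
$$\lambda_{n+2}(g)V(g)^{2/n}<\lambda\,\omega_n^{2/n}.$$
By (1.1), the supremum of the left side is at least $\lambda\,\omega_n^{2/n}$. This proves (i).

*Proof of (ii).* If $w(h)>0$, then $sh\in\mathcal U$ for small $s\ne0$, by homogeneity. The condition $w(h)>0$ is open by (3.2). It remains to prove that it is dense.

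For $0\ne W\in\mathcal W(p^\perp)$ and $\varepsilon\in[0,1]$, (3.1) gives
$$\langle\mathcal R_{S_W}(p,\varepsilon),W\rangle=4\int_{p^\perp}\frac{|W(y,\cdot,y,\cdot)|^2\,dy}{(1+\varepsilon^2|y|^2)^2(1+|y|^2)^{n+2}}>0.\tag{3.6}$$
So for each $(p,\varepsilon)$, the linear map $W\mapsto\mathcal R_{S_W}(p,\varepsilon)$ sends $\mathcal W(\mathbb R^N)$ onto $\mathcal W(p^\perp)$.

Fix a smooth $h$. Apply the parametric transversality theorem to the family of sections $\mathcal R_{h+S_W}$, once over $\mathbb S^n\times(0,1]$ and once over $\mathbb S^n\times\{0\}$. For almost every $W\in\mathcal W(\mathbb R^N)$, both sections are transverse to the zero section. The rank of the bundle is $n(n+1)(n+2)(n-3)/12>n+1$, so they have no zero. Thus $w(h+S_W)>0$ for almost every $W$. ∎

**Proof of Corollary 3.** Let $J$ be the complex structure of $\mathbb R^N$ and $\omega=\langle J\cdot,\cdot\rangle$. The algebraic curvature tensor
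$$R_{aibj}=\tfrac13(2\omega_{ai}\omega_{bj}+\omega_{ab}\omega_{ij}-\omega_{aj}\omega_{ib})$$
is Einstein and satisfies $R(x,\cdot,x,\cdot)=\theta\otimes\theta$. If $W$ is its Weyl part, then $\theta\otimes\theta-S_W$ is a multiple of $g_s$. Hence $\mathcal R_{\theta\otimes\theta}=\mathcal R_{S_W}$.

Fix $p$, and write $W=W_p+W'$, with $W_p\in\mathcal W(p^\perp)$ and $W'$ orthogonal to this space. The hyperplane $p^\perp$ contains orthonormal vectors $e_1,Je_1,e_2,Je_2$. On these, $W_p$ and $R$ both take the value $2/3$. So $W_p\ne0$.

The orthogonal complement of $\mathcal W(p^\perp)$ embeds $O(p^\perp)$-equivariantly, by $W'\mapsto W'(p,\cdot,\cdot,\cdot)$, in a sum of spaces of tensors of order at most three on $p^\perp$. None of these contains the irreducible module $\mathcal W(p^\perp)$, whose Young diagram has four boxes. Schur's lemma gives $\mathcal R_{S_{W'}}(p,\varepsilon)=0$.

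By (3.6), $\mathcal R_{S_W}(p,\varepsilon)\neq0$ for all $(p,\varepsilon)$. Therefore $w(\theta\otimes\theta)>0$, and $s\,\theta\otimes\theta\in\mathcal U$ for small $s\ne0$. ∎
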